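\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\after}{\mathrel{\circ}}
\newcommand{\Cat}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\idmap}{\mathrm{id}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\KSub}{\mathrm{KSub}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\inprod}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\cls}[2]{\langle #1\rangle_{#2}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Linearity from Tensors in Dagger Kernel Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every orthomodular lattice occurs as a lattice of kernels in a dagger
kernel category. This paper shows that a kernel-preserving tensor
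product forces the logic to be linear, even though no additive
structure is assumed. (1)~If tensors of nonzero objects are nonzero,
every kernel lattice embeds in the projection lattice of a Rickart
$*$-ring. (2)~If every nonzero object receives a kernel from the
tensor unit, Piron's covering law holds. (3)~If, in addition, kernels
have directed colimits, then either all kernel lattices are powersets,
or all are products of lattices of closed subspaces of Hilbert spaces,
over the real or over the complex numbers. In the second case bounded
operators and the Hilbert space tensor product are recovered as well.
The proofs construct subtraction out of Sasaki projections, using an
auxiliary system as a control.
\end{abstract}

\section{Introduction}\label{IntroSec}

Heunen and Jacobs~\cite{HeunenJ10} showed that a dagger and kernels
are enough to give a category a quantum logic: the kernels into an
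object $X$ form an orthomodular lattice $\KSub(X)$. Their leading
examples are of two kinds. The categories \Cat{Rel} of relations and
\Cat{PInj} of partial injections have Boolean logic. The categories
\Cat{Hilb} of Hilbert spaces and \Cat{PHilb} of Hilbert spaces modulo
phase have the logic of closed subspaces. The axioms themselves allow
far more, since every orthomodular lattice is a kernel
lattice~\cite{Jacobs10}. All four examples also carry a tensor
product, which~\cite{HeunenJ10} leaves for later investigation.

This paper determines what the tensor product does to the logic. We
ask only that it be compatible with the dagger and preserve kernels,
and obtain three results. First, if tensors of nonzero objects are
nonzero, then each $\KSub(X)$ consists of projections in a ring with
involution (Theorem~\ref{LinearThm}). Behind this is a
coordinatisation theorem for orthomodular lattices that needs no
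modularity, atoms or completeness (Theorem~\ref{RingThm}). Second, if
each nonzero object receives a kernel from the tensor unit, then the
covering law holds (Theorem~\ref{CoveringThm}). Third, if kernels also
have directed colimits, then the logic is either Boolean or, up to
superselection sectors, that of real or complex Hilbert spaces
(Theorem~\ref{HilbertThm}). Under these hypotheses, which all four
examples satisfy, there is thus no third kind of logic.

There are two established routes from axioms to Hilbert space. The
lattice-theoretic one goes through the theorems of
Piron~\cite{Piron76} and Sol\`er~\cite{Soler95}. It postulates the
covering law, from which the vector space comes, and an infinite
orthonormal sequence, from which the scalars come. In that tradition
compound systems have mostly been studied once Hilbert space is already
available~\cite{Matolcsi75,AertsD78}, or have led to negative
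results~\cite{RandallF79,Aerts82,Ischi05}; see~\cite{HaapasaloLP26}
for a recent discussion. We use both theorems, but derive these two
postulates from the existence of compound systems.

The categorical route led to the characterisation of \Cat{Hilb} by
Heunen and Kornell~\cite{HeunenK22}, with tensor-free versions
in~\cite{LackT25,PasekaV25}. These assume biproducts, so that
morphisms can be added from the outset. Tull~\cite{Tull20} obtains
addition instead from compact closure, discarding, purification,
kernels and further principles. We assume no biproducts, equalisers,
enrichment, duals or symmetry. Our hypotheses therefore do not
determine the category, only its logic and the action on it of the
maps built from kernels and cokernels.

The main tool is a calculus of words in Sasaki projections. Such words
go back to Foulis~\cite{Foulis60}. We add to them a device from quantum
computation, where a linear combination of operators is implemented by
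applying them conditionally on an auxiliary qubit and then
post-selecting~\cite{ChildsW12}. This circuit can be written down in an
orthomodular lattice. What we prove, and have not found in the
literature, is that orthomodularity alone makes it obey the laws of
subtraction. A related phenomenon is known for matroids, where the
existence of iterated tensor products characterises representability
over skew fields~\cite{BercziGILPS25}. That setting has a rank
function, which ours lacks.

Section~\ref{TensorSec} fixes the setting, and
Section~\ref{ControlSec} develops the calculus.
Section~\ref{AdditionSec} constructs the ring. The covering law is
proved in Section~\ref{CoveringSec}, and Hilbert spaces appear in
Section~\ref{HilbertSec}. These last two sections do not depend on
Section~\ref{AdditionSec}.

\section{Tensors and kernels}\label{TensorSec}

A \emph{dagger kernel category} is a dagger category with a zero
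object in which every map has a kernel $k$ with
$k^\dag\after k=\idmap$. Below, `kernel' always refers to such a $k$,
and categories are locally small. We use the following results
from~\cite{HeunenJ10}.

Kernels are closed under composition, and if $m=n\after\varphi$ for
kernels $m,n$, then $\varphi$ is a kernel. The poset $\KSub(X)$ is an
orthomodular lattice, with $m^\perp=\ker(m^\dag)$ and
$m\wedge n=m\after\ker(\coker(n)\after m)$. For a kernel
$n\colon N\to X$, composition with $n$ is an isomorphism from
$\KSub(N)$ to the interval $[0,n]$, with its relative orthocomplement.
Each $f\colon X\to Y$ has a direct image map
$\exists_f\colon\KSub(X)\to\KSub(Y)$. It is functorial in $f$, and
$\exists_f(m)\perp n$ iff $m\perp\exists_{f^\dag}(n)$. For a kernel
$p$, the map $\exists_{p\after p^\dag}$ is the \emph{Sasaki projection}
\[
  p\cdot x \;=\; p\wedge(p^\perp\vee x),
\]
written $x\mathbin{\&}p$ in~\cite{HeunenJ10}. The category is
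\emph{Boolean} when every $\KSub(X)$ is a Boolean algebra.

In any orthomodular lattice, $p\cdot x\perp y$ iff $x\perp p\cdot y$,
so that $p\cdot-$ preserves joins. Further, $p\cdot x=0$ iff
$x\perp p$, and $p\cdot x=x$ iff $x\leq p$. Elements $p,q$
\emph{commute} iff $p\cdot q=p\wedge q$, and then
$p\cdot(q\cdot x)=(p\wedge q)\cdot x$ for all $x$. Comparable elements
commute, as do orthogonal ones. The elements commuting with a given
set form a sub-ortholattice, closed under existing joins, and pairwise
commuting elements generate a Boolean algebra. For all this
see~\cite{Foulis60,Kalmbach83}.

\begin{definition}\label{MonoidalDef}
A \emph{monoidal dagger kernel category} is a dagger kernel category
with a monoidal structure $(\otimes,I)$ such that
\begin{enumerate}
\item $(f\otimes g)^\dag=f^\dag\otimes g^\dag$, and the coherence
  isomorphisms are unitary;
\item the functors $X\otimes-$ and $-\otimes X$ preserve the zero
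  object and kernels.
\end{enumerate}
It has \emph{no zero divisors} if $X\otimes Y$ is nonzero whenever $X$
and $Y$ are. A \emph{point} of $X$ is a kernel $I\to X$, and there are
\emph{enough points} if each nonzero object has one. There are
\emph{directed colimits of kernels} if the subcategory of all objects
and all kernels has directed colimits.
\end{definition}

We suppress coherence isomorphisms. Preservation of kernels by tensors
appears in~\cite{Heunen12}. It is automatic in the dagger compact
categories of~\cite{AbramskyC04}, where tensoring has adjoints. There
are enough points as soon as $I$ is a $\KSub$-generator in the sense
of~\cite{HeunenJ10}: apply that property to $\idmap\neq0$. The colimit
condition is the analogue for kernels of axiom~(C)
in~\cite{HeunenK22}.

\begin{example}\label{MainEx}
The categories \Cat{Rel} and \Cat{PInj}, with the cartesian product of
sets, have all the properties in Definition~\ref{MonoidalDef}. Their
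kernels are the injections. So do \Cat{Hilb} and \Cat{PHilb}, with the
usual tensor, and their real versions. Their kernels are the
isometries. (To compute a directed colimit in \Cat{PHilb}, fix the
phases by following one unit vector through the diagram.) A mixed
example has families of nonzero Hilbert spaces as objects, and partial
injections labelled by nonzero bounded operators as maps.
\end{example}

\begin{lemma}\label{TensorLem}
In a monoidal dagger kernel category,
\begin{enumerate}
\item $m\mapsto m\otimes1$ and $n\mapsto1\otimes n$ are ortholattice
  homomorphisms from $\KSub(X)$ and $\KSub(Y)$ to $\KSub(X\otimes Y)$;
  their images commute, and
  $(m\otimes1)\wedge(1\otimes n)=m\otimes n$;
\item if there are no zero divisors and $X,Y$ are nonzero, both
  homomorphisms are injective;
\item for a point $x$ of $X$, the map $n\mapsto x\otimes n$ is an
  isomorphism from $\KSub(Y)$ to $[0,x\otimes1]$, and similarly on the
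  other side.
\end{enumerate}
\end{lemma}

\begin{proof}
Tensoring preserves the ingredients of the formulas for $m^\perp$ and
$m\wedge n$. Put $p=m\otimes1$ and $q=1\otimes n$. The maps
$p\after p^\dag$ and $q\after q^\dag$ commute, with composite
$(m\otimes n)\after(m\otimes n)^\dag$, and $m\otimes n$ is a composite
of kernels. Taking direct images of $1$ gives
$p\cdot q=q\cdot p=m\otimes n$. This element is below $p$ and $q$, and
above $p\wedge q$, which proves the first point. For the second, a
homomorphism of orthomodular lattices is injective when it sends only
$0$ to $0$. The third holds because $x\otimes\idmap$ is a kernel
$Y\to X\otimes Y$.
\end{proof}

In particular
$(p\otimes1)\cdot(m\otimes n)=(p\cdot m)\otimes n$, and similarly on
the other side.

\begin{lemma}\label{PointLem}
If there are enough points, then there are no zero divisors, each
$\KSub(X)$ is atomistic, and its atoms are the points of $X$, provided
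the category has a nonzero object.
\end{lemma}

\begin{proof}
The unit $I$ is nonzero, as $X\cong X\otimes I$. Let $m\colon M\to I$
be a nonzero kernel and $x$ a point of $M$. The scalar $s=m\after x$
satisfies $s^\dag\after s=\idmap$. Scalars commute~\cite{KellyL80}, so
$s$ is invertible, and hence so is $m$. Thus $\KSub(I)=\{0,1\}$, and
points are atoms. Every nonzero kernel $m$ lies above a point
$m\after x$, and atomic orthomodular lattices are atomistic. Finally,
a tensor of points is a point.
\end{proof}

We shall use non-Booleanness in the following form.

\begin{definition}
A \emph{qubit} in an orthomodular lattice is a pair $(e,d)$ with
\[
  e\wedge d=e\wedge d^\perp=e^\perp\wedge d=e^\perp\wedge d^\perp=0.
\]
An element commutes with the qubit if it commutes with $e$ and $d$.
\end{definition}

For $a\in\{e,e^\perp\}$ and $b\in\{d,d^\perp\}$ one then has
$a\cdot b=a$ and $b\cdot a=b$. Homomorphisms preserve qubits. Nothing
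is required of the intervals below $e$ and $d$.

\begin{lemma}\label{QubitLem}
A non-Boolean dagger kernel category has a nonzero object $Q$ with a
qubit in $\KSub(Q)$.
\end{lemma}

\begin{proof}
Take kernels $p,q$ that do not commute. The orthocomplement $t$ of
$(p\wedge q)\vee(p\wedge q^\perp)\vee(p^\perp\wedge q)\vee
(p^\perp\wedge q^\perp)$ is nonzero and commutes with $p$ and $q$.
Hence $(p\wedge t,q\wedge t)$ is a qubit in $[0,t]$. Let $Q$ be the
domain of $t$.
\end{proof}

\section{Controlled projections}\label{ControlSec}

Throughout this section $M$ is an orthomodular lattice. A \emph{word}
is a finite sequence $w=p_1\ldots p_k$ of elements of $M$. It acts on
$M$ by $w\cdot x=p_1\cdot(\cdots(p_k\cdot x))$. With $w^\dag$ the
reversed word, $w\cdot x\perp y$ iff $x\perp w^\dag\cdot y$. The
\emph{support} of $w$ is $|w|=w^\dag\cdot1$, so that $w\cdot x=0$ iff
$x\perp|w|$. We call $w$ \emph{null} if $w\cdot1=0$. The reverse of a
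null word is null, and so is any word with a null subword.

Write $u\sim v$ if $u$ can be converted into $v$ by steps that replace
adjacent commuting letters $pq$ by the letter $p\wedge q$, delete the
letter $1$, or undo one of these. Convertible words act in the same
way. Commuting letters can be interchanged up to $\sim$.

A qubit $(e,d)$ is \emph{fresh} for a word if all letters of the word
commute with it. In that case let $u^e$ result from $u$ by replacing
each letter $p$ by $p\vee e^\perp$, and let $u^{e^\perp}$ result by
replacing $p$ by $p\vee e$. Define words
\[
  [u,v]=u^e\,v^{e^\perp},\qquad
  \delta(u,v)=d^\perp\,[u,v]\,d,\qquad
  c=d^\perp e\,d .
\]
For projections on a Hilbert space, $[u,v]$ is the operator
$ue+ve^\perp$, and $\delta(u,v)$ is $(u-v)c$. So $\delta$ is a
difference, up to a factor that involves only the qubit. We now
establish its properties without any addition.

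\begin{lemma}\label{RulesLem}
Suppose the qubit is fresh for all words mentioned. Then:
\begin{enumerate}
\item $[u,v][u',v']\sim[uu',vv']$ and $[w,w]\sim w$;
\item $e[u,v]\sim eu$ and $e^\perp[u,v]\sim e^\perp v$;
\item if $u\sim u'$ and $v\sim v'$ via words for which the qubit is
  fresh, then $[u,v]\sim[u',v']$;
\item $\delta(wuw',wvw')\sim w\,\delta(u,v)\,w'$,\;
  $\delta(u,u)\sim0$\; and\; $\delta(u,0)\sim uc$;
\item if $uc$ is null, then $u$ is null;
\item if one of $u,v$ is null, then $\delta(u,v)$ is null iff the
  other one is.
\end{enumerate}
\end{lemma}

\begin{proof}
Letters $p\vee e^\perp$ and $q\vee e$ commute, since their
orthocomplements are orthogonal. Also
$(p\vee e^\perp)\wedge(p\vee e)=p$. This gives~(1). For~(2), note that
$e$ commutes with all letters involved, that
$e\wedge(p\vee e^\perp)=e\wedge p$, and that $e\wedge(q\vee e)=e$; the
case of $e^\perp$ is symmetric. Point~(3) holds because
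$-\vee e^\perp$ and $-\vee e$ preserve $1$ and take commuting pairs to
commuting pairs, preserving their meets. The first two parts of~(4)
follow from~(1), as $d$ commutes with the letters of $u,w,w'$. The
last follows from $[u,0]=u^e e\sim ue$.

For~(5), we have $c\cdot1=d^\perp$, so $u\cdot d^\perp=0$. Then
\[
  u\cdot e=u\cdot(e\cdot d^\perp)=e\cdot(u\cdot d^\perp)=0,
\]
and likewise $u\cdot e^\perp=0$. Hence $u\cdot1=0$.

For~(6), suppose $v$ is null. By~(2) all values of $[u,v]$ lie below
$e$, so $[u,v]$ acts as $e[u,v]\sim eu$. Thus $\delta(u,v)$ acts as
$uc$, and~(5) applies. If $u$ is null, argue with the qubit
$(e^\perp,d)$ in the same way.
\end{proof}

When several qubits are present we distinguish them by subscripts.

\begin{lemma}\label{MedialLem}
For two commuting qubits, both fresh for $u,v,u',v'$,
\[
  \delta_1\big(\delta_2(u,v),\delta_2(u',v')\big)
  \;\sim\;
  \delta_2\big(\delta_1(u,u'),\delta_1(v,v')\big).
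\]
Hence if three of the four inner words are null, so is the fourth.
\end{lemma}

\begin{proof}
By Lemma~\ref{RulesLem}(4), the two sides convert to
\[
  d_1^\perp d_2^\perp\,[[u,v]_2,[u',v']_2]_1\,d_1d_2
  \quad\mbox{and}\quad
  d_1^\perp d_2^\perp\,[[u,u']_1,[v,v']_1]_2\,d_1d_2 .
\]
The two double brackets consist of the same four blocks, except that
the blocks coming from $v$ and $u'$ are interchanged. Letters of the
first of these lie above $e_1^\perp$ and letters of the second above
$e_1$, so they commute. The last claim follows from
Lemma~\ref{RulesLem}(6), applied to each side.
\end{proof}

A single qubit already imposes a law that is not valid in all
orthomodular lattices. It is a form of the orthoarguesian
law, see~\cite{GodowskiG84}.

\begin{proposition}\label{ArguesianProp}
Suppose $a_1,a_2,b_1,b_2,x$ commute with a qubit, and satisfy
$a_1\perp a_2$, $b_1\perp b_2$ and
$x\leq(a_1\vee a_2)\wedge(b_1\vee b_2)$. Then
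\[
  a_1\cdot x\leq b_1\vee r,
  \qquad\mbox{where } r=(a_1\vee b_1)\wedge(a_2\vee b_2).
\]
\end{proposition}

\begin{proof}
Put $t_i=(a_i\wedge e)\vee(b_i\wedge e^\perp)$, so that
$[a_i,b_i]\sim t_i$, and put $y=x\wedge d$. Then $t_1\perp t_2$ and
$y\leq t_1\vee t_2$. By orthomodularity $y\vee t_2=t_2\vee z$ with
$z\leq t_1$, so $t_1\cdot y\leq z\leq y\vee t_2$. Therefore
$\delta(a_1x,b_1x)\cdot1=d^\perp\cdot(t_1\cdot y)$ lies below both
$d^\perp\cdot t_1$ and $d^\perp\cdot t_2$. It lies below $r$, because
$t_i\leq a_i\vee b_i$ and $a_i\vee b_i$ commutes with $d$. For
$s=(b_1\vee r)^\perp$, the words $\delta(sa_1x,sb_1x)$ and $sb_1x$ are
thus null. By Lemma~\ref{RulesLem}(6), so is $sa_1x$.
\end{proof}

\begin{example}\label{NoTensorEx}
Let $G$ be the pasting of eight Boolean algebras with atoms
\[
  \{a_0,a_1,a_2\},\quad\{b_0,b_1,b_2\},\quad
  \{a_i,f_i,x_i\},\quad\{b_i,g_i,x_i\}\qquad(i=0,1,2).
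\]
Its shortest loops have order six, so $G$ is an orthomodular lattice
by Greechie's loop lemma~\cite{Greechie71}. It has $32$ elements. Here
$a_i\vee b_i=x_i^\perp$, and $(x_1,x_2)$ is a qubit. The inequality of
Proposition~\ref{ArguesianProp} fails for $x=x_0$, since $r=0$ and
$a_1\cdot x_0=a_1$. Hence \emph{no orthomodular lattice contains two
commuting copies of $G$} as sub-ortholattices. Unlike the obstruction
to tensor products in~\cite{RandallF79}, this one makes no reference
to probability measures.
\end{example}

\section{Addition}\label{AdditionSec}

A \emph{Rickart $*$-ring} is a ring with involution in which the right
annihilator of each element is generated by a projection, that is, by
a self-adjoint idempotent. Its projections form an orthomodular
lattice, with $p\leq q$ iff $qp=p$, and with
$p^\perp=1-p$~\cite{Berberian72}. This section proves the following
coordinatisation theorem.

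\begin{theorem}\label{RingThm}
Let $M$ be an orthomodular lattice with a sequence of mutually
commuting qubits $(e_j,d_j)_{j\geq1}$, such that each element of $M$
commutes with all but finitely many of them. Then $M$ is isomorphic to
the lattice of projections of a Rickart $*$-ring.
\end{theorem}

Fix such an $M$. We call an index $j$ fresh when the $j$th qubit is.
Almost all indices are fresh for any given word. The first step is to
say when two words denote the same operator. Having the same action on
$M$ would be too coarse, since operators that differ by a scalar act
alike on subspaces. Instead we put
\[
  u\approx v
  \quad\Longleftrightarrow\quad
  \delta_j(u,v)\mbox{ is null, for }j\mbox{ fresh for }u,v.
\]

\begin{lemma}\label{CongruenceLem}
The relation $\approx$ does not depend on $j$. It is a congruence on
words that contains $\sim$, and $u\approx0$ iff $u$ is null. Moreover,
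for distinct $j,k$ that are fresh for $u,v,u',v'$:
\begin{enumerate}
\item $\delta_k(u,v)\approx\delta_k(u',v')$ iff
  $\delta_j(u,u')\approx\delta_j(v,v')$;
\item if $u\approx u'$ and $v\approx v'$, then
  $\delta_k(u,v)\approx\delta_k(u',v')$;
\item if $uc_j\approx vc_j$, then $u\approx v$;
\item $\delta_k(uc_j,vc_j)\approx\delta_j(u,v)\,c_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the last part of Lemma~\ref{MedialLem}, remembering that
$\delta(w,w)$ is null. The quadruple $(u,v,v,v)$ gives independence of
$j$, the quadruple $(u,v,u,u)$ gives symmetry, and $(u,v,w,w)$ gives
transitivity. Reflexivity and compatibility with concatenation come
from Lemma~\ref{RulesLem}(4). If $u\sim v$, choose $j$ fresh for the
whole conversion; then $\delta_j(u,v)\sim\delta_j(u,u)\sim0$. The
description of $u\approx0$ is Lemma~\ref{RulesLem}(6).

Point~(1) restates Lemma~\ref{MedialLem}, and~(2) is a special case,
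as any two null words are related by $\approx$. For~(3), the word
$\delta_k(uc_j,vc_j)\sim\delta_k(u,v)c_j$ is null, so $\delta_k(u,v)$
is null by Lemma~\ref{RulesLem}(5). For~(4), use~(2) and
Lemma~\ref{MedialLem}:
\begin{align*}
\delta_k(uc_j,vc_j)
 &\approx\delta_k\big(\delta_j(u,0),\delta_j(v,0)\big)
  \sim\delta_j\big(\delta_k(u,v),\delta_k(0,0)\big)\\
 &\approx\delta_j\big(\delta_k(u,v),\delta_k(v,v)\big)
  \sim\delta_k\big(\delta_j(u,v),\delta_j(v,v)\big)\\
 &\approx\delta_k\big(\delta_j(u,v),0\big)
  \sim\delta_j(u,v)\,c_k . \qedhere
\end{align*}
\end{proof}

Each subtraction uses up a qubit and leaves a factor $c_j$. We absorb
these factors in a colimit. Let $M_n$ be the sub-ortholattice of
elements commuting with all qubits of index greater than $n$. Let
$S_n$ be the set of words over $M_n$ modulo $\approx$. The maps
$S_n\to S_{n+1}$ given by $u\mapsto uc_{n+1}$ are injective by
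Lemma~\ref{CongruenceLem}(3). Write $V$ for their colimit and
$\cls{u}{n}\in V$ for the class of $u\in S_n$. The element
$0=\cls{0}{n}$ does not depend on $n$, and $\cls{u}{n}=0$ iff $u$ is
null. By Lemma~\ref{CongruenceLem}(2) and~(4), the following operation
on $V$ is well defined:
\[
  \cls{u}{n}\ominus\cls{v}{n}=\cls{\delta_{n+1}(u,v)}{n+1}.
\]

\begin{proposition}\label{GroupProp}
The operation $\ominus$ is the subtraction of an abelian group
structure on $V$.
\end{proposition}

\begin{proof}
We have $x\ominus0=x$ by Lemma~\ref{RulesLem}(4). We claim that also
\begin{equation}\label{ExchangeEqn}
  x\ominus y=x'\ominus y'
  \quad\Longleftrightarrow\quad
  x\ominus x'=y\ominus y'.
\end{equation}
Represent $x,y,x',y'$ by $u,v,u',v'\in S_n$. The left-hand side says
$\delta_{n+1}(u,v)\approx\delta_{n+1}(u',v')$. Computed one stage
later, the right-hand side says
\[
  \delta_{n+2}(u,u')\,c_{n+1}\approx\delta_{n+2}(v,v')\,c_{n+1}.
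\]
These are equivalent by Lemma~\ref{CongruenceLem}(3) and~(1).

The rest is formal. From~\eqref{ExchangeEqn} and $x\ominus0=x$ we get
$x\ominus x=0$, and
\begin{equation}\label{SwapEqn}
  s\ominus y=x\quad\Longleftrightarrow\quad s\ominus x=y.
\end{equation}
For all $x,y$ there is exactly one $s$ with $s\ominus y=x$. Indeed,
by~\eqref{ExchangeEqn} the equation $s\ominus y=x\ominus0$ is
equivalent to its mirror form $x\ominus s=0\ominus y$, and
by~\eqref{SwapEqn} this means $s=x\ominus(0\ominus y)$. Call this
element $x+y$. Addition is commutative by~\eqref{SwapEqn}, has unit
$0$, and $(0\ominus y)+y=0$. Finally, $s=(x+y)+z$ satisfies
$s\ominus(x+y)=z=(y+z)\ominus y$. So
$s\ominus(y+z)=(x+y)\ominus y=x$ by~\eqref{ExchangeEqn}, which is
associativity.
\end{proof}

Words act on $V$ by $w\cls{u}{n}=\cls{wu}{n}$, for $n$ large enough.
The action is additive by Lemma~\ref{RulesLem}(4). Since
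$w\cls{u}{n}=0$ iff $u\cdot1\perp|w|$, we have, for $x\in V$ and
$p,q\in M$,
\begin{equation}\label{SupportEqn}
  wx=0\;\Longleftrightarrow\;|w|x=0,
  \qquad\quad
  px=qx=0\;\Longleftrightarrow\;(p\vee q)x=0 .
\end{equation}
A word acts as zero iff it is null, as one sees by applying it to
$\cls{1}{n}$.

Let $A$ be the ring generated by the elements of $M$, with $1\in M$ as
unit, subject to $p+p^\perp=1$, and $pq=p\wedge q$ for commuting $p,q$.
It has an involution $\dag$ that fixes the generators. The group $V$
is an $A$-module. Indeed, the second relation holds because $\approx$
contains $\sim$. The first holds by~\eqref{SupportEqn}, because
$x-px-p^\perp x$ is annihilated by both $p$ and $p^\perp$.

In $A$, Lemma~\ref{RulesLem}(2) gives $[u,v]=ue+ve^\perp$. As
$d^\perp e^\perp d=-d^\perp ed$, this yields the intended formula
\begin{equation}\label{DifferenceEqn}
  \delta_j(u,v)=(u-v)\,c_j\qquad\mbox{for $j$ fresh for $u,v$.}
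\end{equation}

\begin{lemma}\label{SupportLem}
For each $F\in A$ there is $s\in M$ such that $Fx=0$ iff $sx=0$, for
all $x\in V$. If $F$ acts as zero on $V$, then so does $F^\dag$.
\end{lemma}

\begin{proof}
Choose $n$ such that $F$ is an integer combination of words over
$M_n$. For all large $k$, the element $Fc_{n+1}\cdots c_{n+k}$ of $A$
equals a single word over $M_{n+k}$. This is clear when $F$ is a word,
and by~\eqref{DifferenceEqn} the property is preserved by differences.
Fix such a $k$. Write $J=\{n+1,\ldots,n+k\}$ and
$z=\prod_{j\in J}c_j$, and let $w$ be a word equal to $Fz$. Note that
$F$ commutes with $e_j$ and $d_j$ for $j\in J$.

For $T\subseteq J$ put $z_T=\prod_{j\in T}c_j^\dag$. The words $c_j$
and $c_jc_j^\dag$ have supports $d_j$ and $d_j^\perp$. Since different
qubits commute, $zz_T$ has support
$\bigwedge_{j\in T}d_j^\perp\wedge\bigwedge_{j\in J\setminus T}d_j$.
These supports have join $1$. So by~\eqref{SupportEqn},
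\[
  Fx=0
  \;\Longleftrightarrow\;
  zz_TFx=0\mbox{ for all }T
  \;\Longleftrightarrow\;
  wz_Tx=0\mbox{ for all }T,
\]
and $s=\bigvee_T|wz_T|$ is as required. In particular $F$ acts as zero
if $w$ is null.

If $F$ acts as zero, then so does $w$. Hence $w$ and $w^\dag$ are
null. Now $F^\dag z^\dag=w^\dag$ in $A$, and $c_j^\dag$ is the word
$c$ of the qubit $(e_j,d_j^\perp)$. The previous paragraph, with $d_j$
and $d_j^\perp$ interchanged, shows that $F^\dag$ acts as zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{RingThm}]
Let $R$ be the quotient of $A$ by the annihilator of $V$. By
Lemma~\ref{SupportLem} it inherits the involution, and for each
$F\in R$ there is $s\in M$ with $FG=0$ iff $sG=0$, for all $G\in R$.
The right annihilator of $F$ is therefore $s^\perp R$, and $R$ is a
Rickart $*$-ring.

Elements of $M$ give projections in $R$, with $p^\perp=1-p$. We have
$p\leq q$ in $M$ iff $q^\perp p$ is null, iff $qp=p$ in $R$. It
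remains to see that each projection $F$ comes from $M$. With $s$ as
above, $F(1-F)=0$ gives $s=sF$, and $ss^\perp=0$ gives $F=Fs$. Hence
$F=F^\dag=sF=s$.
\end{proof}

\begin{theorem}\label{LinearThm}
In a monoidal dagger kernel category with no zero divisors, every
$\KSub(X)$ embeds, as an ortholattice, in the lattice of projections
of a Rickart $*$-ring.
\end{theorem}

\begin{proof}
If $\KSub(X)$ is Boolean, take its Boolean ring with the identity as
involution. Otherwise take $Q$ from Lemma~\ref{QubitLem}, and let $M$
be the union of the chain of embeddings
\[
  \KSub(X)\longrightarrow\KSub(X\otimes Q)\longrightarrow
  \KSub(X\otimes Q\otimes Q)\longrightarrow\cdots
\]
from Lemma~\ref{TensorLem}. The $j$th factor $Q$ contributes a qubit
that commutes with everything from earlier stages. So
Theorem~\ref{RingThm} applies to $M$.
\end{proof}

\section{The covering law}\label{CoveringSec}

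An atomistic orthomodular lattice satisfies the \emph{covering law} if
$p\vee a$ covers $p$ for every atom $a\not\leq p$. Since
$[p,p\vee a]\cong[0,p^\perp\cdot a]$, this says that Sasaki projections
take atoms to atoms or to zero. It is not evident in our setting,
because direct images need not preserve atoms, as \Cat{Rel} shows.

The next result derives the law from one compound system. Its first
half is an Eckmann--Hilton argument, showing that words from an atom
to itself commute, as scalars should.

\begin{proposition}\label{CoveringProp}
Let $L$ and $N$ be commuting sub-ortholattices of an orthomodular
lattice $M$, with a qubit in $N$. Let $a$ be an atom of $L$ such that
each element of $M$ below $a$ has the form $a\wedge y$ with $y\in N$.
Then $p\cdot a$ is zero or an atom of $L$, for every $p\in L$.
\end{proposition}

\begin{proof}
All conversions inside brackets below involve only letters from $L$,
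so Lemma~\ref{RulesLem}(3) permits them.

Let $\alpha,\beta$ be words over $L$ that begin and end with $a$. We
first show that
\begin{equation}\label{CommuteEqn}
  \delta(\beta\alpha,\alpha\beta)\mbox{ is null.}
\end{equation}
Put $g=[\alpha,a]\cdot d$, which plays the role of the graph of
$\alpha$. As $[\alpha,a]\sim a[\alpha,a]$, we have $g\leq a$. So
$g=a\wedge y=y\cdot a$ for some $y\in N$. Because $y$ commutes with
the letters of $\beta$,
\[
  \beta\cdot g=y\cdot(\beta\cdot a)\leq y\cdot a=g .
\]
Next, $d^\perp[a,\alpha][\alpha,a]d\sim\delta(\alpha,\alpha)\sim0$, so
the word $d^\perp[a,\alpha]$ sends $g$ to $0$. It then also sends
$\beta\cdot g$ to $0$. This means that
$d^\perp[a,\alpha]\,\beta\,[\alpha,a]d\sim
\delta(\beta\alpha,\alpha\beta)$ is null.

Now put $m=p\cdot a=p\wedge(p\wedge a^\perp)^\perp$, and note that
$m\wedge a^\perp=0$. If $m$ is neither zero nor an atom of $L$, then
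$m=m_1\vee m_2$ for nonzero orthogonal $m_1,m_2\in L$. From
$m_i\wedge a^\perp=0$ we get $m_i\cdot a=m_i$. Also $a\cdot m_i=a$,
since it is a nonzero element of $L$ below $a$. Consider
\[
  \alpha=am_1a,\qquad\beta=am_2a,\qquad
  D=\delta(m_2\alpha,m_1\beta).
\]
The word $aD\sim\delta(\beta\alpha,\alpha\beta)$ is null
by~\eqref{CommuteEqn}, and $m^\perp D\sim\delta(0,0)$ is null too. So
$D\cdot1\leq m\wedge a^\perp=0$. Then $m_2D\sim\delta(m_2\alpha,0)$ is
null, and hence so is $m_2\alpha$, by Lemma~\ref{RulesLem}(6). But
$m_2\alpha\cdot1=m_2\neq0$, a contradiction.
\end{proof}

\begin{theorem}\label{CoveringThm}
In a monoidal dagger kernel category with enough points, every
$\KSub(X)$ is an atomistic orthomodular lattice with the covering law.
\end{theorem}

\begin{proof}
By Lemma~\ref{PointLem} only the covering law remains, and we may
assume that $\KSub(X)$ is not Boolean. Take $Q$ from
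Lemma~\ref{QubitLem}. Apply Proposition~\ref{CoveringProp} to the
copies of $\KSub(X)$ and $\KSub(Q)$ in $\KSub(X\otimes Q)$. Atoms are
points, so its hypothesis on $a$ is Lemma~\ref{TensorLem}(3).
\end{proof}

\section{Hilbert spaces}\label{HilbertSec}

An \emph{orthomodular space} is a vector space $E$ over a division
ring with involution, with an anisotropic Hermitian form
$\inprod{-}{-}$, such that $E=U\oplus U^\perp$ for every closed
subspace $U=U^{\perp\perp}$. The closed subspaces form an orthomodular
lattice $\Cl(E)$. In it, Sasaki projections act on lines as orthogonal
projections do, and subspaces commute iff their projections commute. A
map $T$ between such spaces \emph{induces} the map
$U\mapsto T(U)^{\perp\perp}$. We rely on four classical results.
\begin{description}
\item[(P)] A complete, irreducible, atomistic orthomodular lattice with
  the covering law and height at least $4$ is isomorphic to some
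  $\Cl(E)$~\cite{Piron76,MaedaM70}.
\item[(F)] In dimension at least $3$, an isomorphism
  $\Cl(E)\cong\Cl(E')$ is induced by a semilinear bijection. If the
  scalars are commutative, the accompanying field isomorphism is
  unique and preserves the involution. After identifying the fields
  along it, the bijection multiplies the form by a nonzero
  constant~\cite{FaureF00}.
\item[(S)] An orthomodular space with an infinite orthonormal sequence
  is a real, complex or quaternionic Hilbert
  space~\cite{Soler95,Holland95}.
\item[(A)] A real or complex inner product space that is orthomodular
  is complete~\cite{AmemiyaA66}.
\end{description}

For the rest of this section \Cat{D} is a monoidal dagger kernel
category with enough points, in which each $\KSub(X)$ is complete.
Call two points of $X$ \emph{linked} if they are connected by a finite
chain of points in which neighbours are not orthogonal. A nonzero
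object is \emph{irreducible} if all its points are linked. Its kernel
lattice then has trivial centre. In general, the joins of the classes
of linked points are mutually orthogonal central elements with join
$1$. Their domains are irreducible, and we call them the
\emph{sectors} of $X$. Thus $\KSub(X)$ is the product of the kernel
lattices of its sectors.

For irreducible $X,Y$, let $X\boxtimes Y$ be the domain of the join of
all product points $x\otimes y$. It is irreducible, because the
product points are linked, and none of its points is orthogonal to all
of them. By Lemma~\ref{TensorLem}(3) it contains each $x\otimes1$ and
$1\otimes y$. It is therefore all of $X\otimes Y$ if one factor has
finite height. The same is true whenever no nonzero map out of
$X\otimes Y$ vanishes on all product points, as in
Example~\ref{MainEx}.

\begin{theorem}\label{FieldThm}
Suppose \Cat{D} is not Boolean. There are a commutative field $K$ with
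involution and, for each irreducible $X$, an orthomodular space $H_X$
over $K$ with an isomorphism $\KSub(X)\cong\Cl(H_X)$, such that for
irreducible $X,Y$:
\begin{enumerate}
\item for each kernel $m\colon X\to Y$, the map $\exists_m$ is induced
  by a linear map $H_X\to H_Y$ that multiplies the form by a nonzero
  constant;
\item there is a bilinear map
  $\boxtimes\colon H_X\times H_Y\to H_{X\boxtimes Y}$ such that
  $u\boxtimes v$ spans $x\otimes y$ when $u,v$ span $x,y$, and
  $\inprod{u\boxtimes v}{u'\boxtimes v'}
   =\kappa\inprod{u}{u'}\inprod{v}{v'}$ for a constant $\kappa\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The field.} Some object has two distinct points that are not
orthogonal, since otherwise all kernels would commute. By
Theorem~\ref{CoveringThm}, the domain $Q$ of their join has height
$2$. It is irreducible, with orthogonal points $x_0,x_1$ and a third
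point $x_2$. So $P=Q\otimes Q$ is irreducible of height $4$, and~(P)
gives $\KSub(P)\cong\Cl(E)$, for a left vector space $E$ over a
division ring $K$.

That $K$ is commutative follows from the classical argument with two
reguli in projective $3$-space. Let $v$ span $x_2\otimes x_2$, and let
$v_{ij}$ be its projection on $x_i\otimes x_j$, for $i,j\in\{0,1\}$.
Recall that projecting $x\otimes y$ on $x_i\otimes1$ gives
$(x_i\cdot x)\otimes y$, and similarly on the other side. Hence the
$v_{ij}$ are a basis, and $v_{i0}+v_{i1}$ spans $x_i\otimes x_2$.
Given nonzero $\lambda,\mu\in K$, there are points $x,y$ of $Q$ such
that $v_{00}+\lambda v_{10}$ spans $x\otimes x_0$ and
$v_{00}+\mu v_{01}$ spans $x_0\otimes y$. The line $x\otimes x_2$ lies
in $1\otimes x_2$ and projects to $x\otimes x_0$, so it is spanned by
$(v_{00}+v_{01})+\lambda(v_{10}+v_{11})$. Thus $v_{01}+\lambda v_{11}$
spans $x\otimes x_1$. Symmetrically, $v_{10}+\mu v_{11}$ spans
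$x_1\otimes y$. Now $x\otimes y$ is spanned by a vector
\[
  v_{00}+\lambda v_{10}+\mu v_{01}+\nu v_{11}.
\]
Projecting on $1\otimes x_1$ gives $\nu=\mu\lambda$, and projecting on
$x_1\otimes1$ gives $\nu=\lambda\mu$.

\emph{The spaces.} For irreducible $X$, the object $X\otimes P$ is
irreducible of height at least $4$. So
$\KSub(X\otimes P)\cong\Cl(E_X)$ by~(P). For a point $x$ of $X$, the
isomorphism $x\otimes-\colon\KSub(P)\to[0,x\otimes1]$ is induced by a
semilinear map $j_x\colon E\to E_X$, by~(F). Use one such $x$ to
identify the scalars of $E_X$ with $K$, so that $j_x$ is linear. If
$x'$ is not orthogonal to $x$, then $j_x$ followed by the projection
on $x'\otimes1$ is a linear map inducing $x'\otimes-$. By
irreducibility all $j_x$ are linear. Fix a point $z$ of $P$, and let
$H_X$ be the closed subspace $1\otimes z$ of $E_X$. Then
$\KSub(X)\cong\Cl(H_X)$ by Lemma~\ref{TensorLem}(3).

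\emph{Kernels.} For a kernel $m\colon X\to Y$, composition with
$m\otimes\idmap_P$ is an isomorphism from $\Cl(E_X)$ onto an interval
of $\Cl(E_Y)$. By~(F) it is induced by a semilinear map $T$. The maps
$T\after j_x$ and $j_{m\after x}$ induce the same map on $\Cl(E)$, so
$T$ is linear, and multiplies the form by a constant. It takes
$k\otimes z$ to $(m\after k)\otimes z$, so its restriction to $H_X$
proves~(1).

\emph{Tensors.} Write $Z$ for $X\boxtimes Y$ and also for its kernel
into $X\otimes Y$. Sasaki projections on $p\otimes1$ and $1\otimes q$
take product points into $Z$, so these elements commute with $Z$. Let
$\pi_p$ and $\pi'_q$ be the projections of $H_Z$ on
$(p\otimes1)\wedge Z$ and $(1\otimes q)\wedge Z$. The $\pi_p$ and the
$\pi'_q$ generate $K$-algebras $\mathcal A$ and $\mathcal B$ that
commute with each other and are closed under adjoints.

Fix points $x$ of $X$ and $y$ of $Y$, and let $\omega$ span
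$x\otimes y$. By~(1), after rescaling forms, we may identify $H_X$ and
$H_Y$ with the subspaces $1\otimes y$ and $x\otimes1$ of $H_Z$. The
algebra $\mathcal A$ preserves $H_X$, and each line of $H_X$ is
reached from $\omega$ by projecting along a chain of points. So
$H_X=\mathcal A\omega$, and likewise $H_Y=\mathcal B\omega$. Define
\[
  a\omega\boxtimes b\omega=ab\omega
  \qquad(a\in\mathcal A,\ b\in\mathcal B).
\]
This is well defined and bilinear because $ab=ba$. Taking for $a$ and
$b$ products of projections along chains shows that it spans the right
points. Both $\pi_xa\omega$ and $\pi'_yb\omega$ are multiples of
$\omega$, and $\pi_x\pi'_yab=(\pi_xa)(\pi'_yb)$. Hence
\[
  \inprod{ab\omega}{\omega}\inprod{\omega}{\omega}
  =\inprod{a\omega}{\omega}\inprod{b\omega}{\omega}.
\]
Replacing $a,b$ by $a'^\dag a$ and $b'^\dag b$ gives the formula
in~(2).
\end{proof}

For complex Hilbert lattices, the last step corresponds to the results
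of~\cite{Matolcsi75,AertsD78}. Completeness is automatic when all
kernel lattices have finite height, so Theorem~\ref{FieldThm} also
covers finite-dimensional theories. With directed colimits the field
is determined further. Call a map \emph{pure} if it is a composite of
kernels and daggers of kernels between irreducible objects.

\begin{theorem}\label{HilbertThm}
Let \Cat{D} be a monoidal dagger kernel category with enough points
and directed colimits of kernels. Then either every $\KSub(X)$ is a
powerset, or there are $K\in\{\mathbb R,\mathbb C\}$ and, for each
irreducible $X$, a Hilbert space $H_X$ over $K$ with an isomorphism
$\KSub(X)\cong\Cl(H_X)$, such that:
\begin{enumerate}
\item the kernel lattice of any object is the product of the
  $\Cl(H_Z)$ over its sectors $Z$, and every nonzero Hilbert space
  over $K$ is isomorphic to some $H_Z$;
\item the maps $\exists_f$ for pure $f\colon X\to Y$ are precisely the
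  maps $\Cl(H_X)\to\Cl(H_Y)$ induced by bounded linear operators;
\item there are unitaries $H_X\otimes H_Y\cong H_{X\boxtimes Y}$ under
  which the tensor of lines corresponds to the tensor of points.
\end{enumerate}
\end{theorem}

\begin{proof}
A directed family in $\KSub(X)$ is a directed diagram of kernels. The
mediating kernel from its colimit to $X$ is its join, because any
upper bound gives a cocone of kernels. So $\KSub(X)$ is complete. If
\Cat{D} is Boolean, its kernel lattices are complete atomic Boolean
algebras, hence powersets. Otherwise Theorem~\ref{FieldThm} applies.
Let $Q,x_0,x_1$ be as in its proof.

Take any infinite linearly ordered set $\Lambda$. The tensor powers
$Q^{\otimes F}$, for finite $F\subseteq\Lambda$, form a directed
diagram of kernels, by inserting $x_0$ in the new positions. They are
irreducible, so their images in the colimit lie in one sector $Z$. The
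images of the points $x_1$ of $Q^{\otimes\{i\}}$, for $i\in\Lambda$,
are mutually orthogonal. So $H_Z$ has an orthogonal family of nonzero
vectors $(u_i)_{i\in\Lambda}$.

The $u_i$ need not have equal length, but their tensor squares can be
normalised. Put $\lambda_i=\inprod{u_i}{u_i}$, which is fixed by the
involution. The vectors $w_i=\lambda_i^{-1}\,u_i\boxtimes u_i$ are
orthogonal, and
\[
  \inprod{w_i}{w_i}=\lambda_i^{-2}\,\kappa\,\lambda_i^2=\kappa .
\]
After dividing the form of $H_{Z\boxtimes Z}$ by $\kappa$, they are
orthonormal. By~(S) and commutativity, $K$ is $\mathbb R$, or
$\mathbb C$ with conjugation. An anisotropic Hermitian form over these
fields is definite. Changing signs where necessary, every $H_X$ is a
Hilbert space by~(A). The constants in Theorem~\ref{FieldThm} are then
positive, and we rescale the maps to make them $1$.

Each nonzero closed subspace of $H_Z$ corresponds to a kernel with
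irreducible domain. Since $\Lambda$ was arbitrary, (1) follows. The
map $\boxtimes$ extends to an isometry
$H_X\otimes H_Y\to H_{X\boxtimes Y}$. It is onto because the product
points have join $X\boxtimes Y$, which proves~(3).

For~(2), if an isometry induces $\exists_m$, then its adjoint induces
$\exists_{m^\dag}$. So pure maps act as bounded operators. Conversely,
let $T\colon H_X\to H_Y$ be bounded. Scaling does not change the
induced map, so assume $\|T\|\leq\frac12$. The object
$W=(X\boxtimes Y)\otimes Q$ is irreducible. For points $x,y$ of $X,Y$,
there are orthogonal kernels $i=\idmap\otimes y\otimes x_0\colon X\to W$
and $j=x\otimes\idmap\otimes x_1\colon Y\to W$. Through them we regard
$H_X\oplus H_Y$ as a subspace of $H_W$. Put
\[
  S=2T\big(1+(1-4T^\dag T)^{1/2}\big)^{-1},
  \qquad\mbox{so that}\qquad
  S(1+S^\dag S)^{-1}=T .
\]
The second expression is the component $H_X\to H_Y$ of the orthogonal
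projection on the graph of $S$. If $g$ is the kernel into $W$ given by
this graph, then $f=j^\dag\after g\after g^\dag\after i$ is pure, and
$\exists_f$ is induced by $T$.
\end{proof}

Two bounded operators induce the same map on closed subspaces iff they
are nonzero multiples of each other. This gives a reformulation at the
level of categories.

\begin{corollary}
In the non-Boolean case of Theorem~\ref{HilbertThm}, identify pure
maps $f,g$ when $\exists_f=\exists_g$. The resulting category of
irreducible objects is equivalent to the category of nonzero Hilbert
spaces over $K$ and bounded operators modulo nonzero scalars. \qed
\end{corollary}

By Example~\ref{MainEx}, the Boolean, real and complex cases all
occur, and so do sectors. The same examples show that the conclusion
cannot be strengthened to an equivalence of \Cat{D} itself with
\Cat{Hilb}.

\section{Conclusions and future work}\label{ConclSec}

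In a dagger kernel category with tensors, one failure of
distributivity supplies a control system, and control systems supply
addition. Linear structure, the covering law, commutativity of the
scalars and Sol\`er's orthonormal sequence all follow in this way from
the possibility of composing systems, under the hypotheses stated
above.

Several questions remain. Theorem~\ref{RingThm} uses infinitely many
qubits, and we do not know whether commuting with a fixed finite
number of them is enough for a lattice to embed in a ring. Nor do we
know which Rickart $*$-rings arise in Theorem~\ref{LinearThm}.
Finally, Theorem~\ref{HilbertThm} describes only the pure maps. It
would be interesting to see whether the others can always be
understood as mixtures of pure ones, as relations are unions of
partial injections.

\begin{thebibliography}{99}

\bibitem{AbramskyC04}
S.~Abramsky and B.~Coecke.
A categorical semantics of quantum protocols.
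In \emph{Logic in Computer Science}, pages 415--425. IEEE, 2004.

\bibitem{Aerts82}
D.~Aerts.
Description of many separated physical entities without the paradoxes
encountered in quantum mechanics.
\emph{Found. Phys.}, 12:1131--1170, 1982.

\bibitem{AertsD78}
D.~Aerts and I.~Daubechies.
Physical justification for using the tensor product to describe two
quantum systems as one joint system.
\emph{Helv. Phys. Acta}, 51:661--675, 1978.

\bibitem{AmemiyaA66}
I.~Amemiya and H.~Araki.
A remark on Piron's paper.
\emph{Publ. Res. Inst. Math. Sci.}, 2:423--427, 1966.

\bibitem{Berberian72}
S.~K. Berberian.
\emph{Baer $*$-Rings}. Springer, 1972.

\bibitem{BercziGILPS25}
K.~B\'erczi, B.~Geh\'er, A.~Imolay, L.~Lov\'asz, C.~Padr\'o, and
T.~Schwarcz.
Interaction between skew-representability, tensor products, extension
properties, and rank inequalities in matroid theory.
Preprint, 2025.

\bibitem{ChildsW12}
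A.~M. Childs and N.~Wiebe.
Hamiltonian simulation using linear combinations of unitary operations.
\emph{Quantum Inf. Comput.}, 12:901--924, 2012.

\bibitem{FaureF00}
C.-A. Faure and A.~Fr\"olicher.
\emph{Modern Projective Geometry}. Kluwer, 2000.

\bibitem{Foulis60}
D.~J. Foulis.
Baer $*$-semigroups.
\emph{Proc. Amer. Math. Soc.}, 11:648--654, 1960.

\bibitem{GodowskiG84}
R.~Godowski and R.~Greechie.
Some equations related to states on orthomodular lattices.
\emph{Demonstratio Math.}, 17:241--250, 1984.

\bibitem{Greechie71}
R.~J. Greechie.
Orthomodular lattices admitting no states.
\emph{J. Combin. Theory Ser. A}, 10:119--132, 1971.

\bibitem{HaapasaloLP26}
E.~Haapasalo, P.~Lahti, and J.-P. Pellonp\"a\"a.
The role of composition rules in an axiomatic derivation of quantum
mechanics. arXiv:2611.32237, 2026.

\bibitem{Heunen12}
C.~Heunen.
Complementarity in categorical quantum mechanics.
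\emph{Found. Phys.}, 42:856--873, 2012.

\bibitem{HeunenJ10}
C.~Heunen and B.~Jacobs.
Quantum logic in dagger kernel categories.
\emph{Order}, 27:177--212, 2010. arXiv:0902.2355.

\bibitem{HeunenK22}
C.~Heunen and A.~Kornell.
Axioms for the category of Hilbert spaces.
\emph{Proc. Natl. Acad. Sci. USA}, 119(9), 2022.

\bibitem{Holland95}
S.~S. Holland.
Orthomodularity in infinite dimensions; a theorem of M.~Sol\`er.
\emph{Bull. Amer. Math. Soc.}, 32:205--234, 1995.

\bibitem{Ischi05}
B.~Ischi.
Orthocomplementation and compound systems.
\emph{Internat. J. Theoret. Phys.}, 44, 2005.

\bibitem{Jacobs10}
B.~Jacobs.
Orthomodular lattices, Foulis semigroups and dagger kernel categories.
\emph{Log. Methods Comput. Sci.}, 6(2:1), 2010.

\bibitem{Kalmbach83}
G.~Kalmbach.
\emph{Orthomodular Lattices}. Academic Press, 1983.

\bibitem{KellyL80}
G.~M. Kelly and M.~L. Laplaza.
Coherence for compact closed categories.
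\emph{J. Pure Appl. Algebra}, 19:193--213, 1980.

\bibitem{LackT25}
S.~Lack and S.~Tobin.
A characterisation for the category of Hilbert spaces.
\emph{Appl. Categ. Structures}, 33, 2025.

\bibitem{MaedaM70}
F.~Maeda and S.~Maeda.
\emph{Theory of Symmetric Lattices}. Springer, 1970.

\bibitem{Matolcsi75}
T.~Matolcsi.
Tensor product of Hilbert lattices and free orthodistributive product
of orthomodular lattices.
\emph{Acta Sci. Math. (Szeged)}, 37:263--272, 1975.

\bibitem{PasekaV25}
J.~Paseka and T.~Vetterlein.
Axiomatising the dagger category of complex Hilbert spaces.
arXiv:2511.15410, 2025.

\bibitem{Piron76}
C.~Piron.
\emph{Foundations of Quantum Physics}. Benjamin, 1976.

\bibitem{RandallF79}
C.~H. Randall and D.~J. Foulis.
Tensor products of quantum logics do not exist.
\emph{Notices Amer. Math. Soc.}, 26:A-557, 1979.

\bibitem{Soler95}
M.~P. Sol\`er.
Characterization of Hilbert spaces by orthomodular spaces.
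\emph{Comm. Algebra}, 23:219--243, 1995.

\bibitem{Tull20}
S.~Tull.
A categorical reconstruction of quantum theory.
\emph{Log. Methods Comput. Sci.}, 16(1:4), 2020.

\end{thebibliography}

\end{document}
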